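# Occam Equilibrium and Logarithmic Experimentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian updating favors the simplest explanations of the data, and these may recommend a different action from the one that produced the data. We determine the resulting long-run behavior in finite games with analytic models, correctly specified or not. The posterior weighs the local learning coefficient, multiplied by $\log t$, against the misfit to each rarely played action, multiplied by its count. On a logarithmic clock, these counts obey the dynamics of a misspecified learning problem in which complexity plays the part of a Kullback–Leibler divergence. The steady states, which we call *Occam equilibria*, always exist and extend the singular equilibria of Jin (2026) to several players, mixed actions and recurring experiments. For every true parameter, a correctly specified agent without payoff ties plays one action in all but $O(\log t)$ periods. Her remaining choices can reproduce any myopic misspecified learning process, and she can try the optimal action infinitely often yet play an inferior one with frequency one. In an open set of games, play almost surely leaves the unique equilibrium infinitely often, at an explicit logarithmic rate.

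## 1 Introduction

### 1.1 Motivation and Overview

We consider Bayesian players whose data admit several explanations. Each player has a parametric model of how her actions produce outcomes, which may or may not contain the truth. She acts optimally given her posterior, and the actions taken determine what she sees next. A *decision problem* is the case of one player.

Jin (2026) shows that, among parameters that fit equally well, the posterior favors those with the smallest *local learning coefficient*, a measure of complexity. An action played in every period from some date on must therefore be a *singular equilibrium*, a best reply to the simplest explanations of its own outcomes. But those explanations may recommend another action. Singular equilibria can fail to exist, even under correct specification, and the theory then says only that behavior does not settle. It is also confined to one agent and to pure actions.

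We show what happens instead. After $t$ periods of routine, a simpler explanation has gained an advantage of order $\log t$ in log posterior odds. Each departure from the routine, which we call an *experiment*, can take away a constant amount. So about $\log t$ experiments can overturn the selection, although they leave no trace in action frequencies. Since the advantage of simplicity keeps growing, the experiments may never stop.

Theorem 1 makes this trade-off exact. If each experiment $b$ has been made about $c_b\log t$ times, the posterior concentrates on the best-fitting parameters that minimize

$$
\text{local learning coefficient}+\sum_b c_b\cdot(\text{Kullback–Leibler divergence under } b).
$$

An *Occam equilibrium* consists of a routine and experimentation rates such that both the routine and the experiments are optimal under these beliefs. For a myopic agent, singular equilibrium is the case of a pure routine with all rates zero.

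Theorem 2 gives the law of motion of the rates. It is the differential inclusion of misspecified learning, run on a logarithmic clock, with the learning coefficient in place of the routine's divergence. If frequencies and rates converge, the limit is an Occam equilibrium. Theorem 3 is a converse for pure routines: every attracting set of finite rates is reached with probability close to one from suitable priors. Theorem 4 shows that an Occam equilibrium always exists. The complexity restriction applies under a regularity condition, which covers Jin's setting, all correctly specified decision problems and, in almost every environment, all weakly identified equilibria in independent mixed actions.

We then turn to correct specification. Theorem 5 shows that, for *every* true parameter, an agent without payoff ties plays a single action in all but $O(\log t)$ periods. The cycles found by Jin therefore occupy a vanishing share of time. Theorem 6 shows that they are nonetheless as rich as misspecified learning: any myopic misspecified problem is reproduced exactly by the experiments of a correctly specified one.

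These results change predictions in three ways.

1. An action that is not a singular equilibrium can be played with frequency one, even when a unique strict singular equilibrium exists. It can be objectively inferior to an action that the agent tries infinitely often.
2. Infinite experimentation does not ensure correct beliefs. There is a sharp threshold $c^*\log t$, with an explicit constant.
3. In games these effects are robust. A pure profile is a vertex of a player's natural parameter space, and for an open set of games she rejects it in favor of simpler false explanations.

### 1.2 Related Literature

**Learning and misspecified learning.** Our model is that of Esponda and Pouzo (2016), without payoff perturbations. Building on Berk (1966), Fudenberg, Lanzani and Strack (2021) characterize limit actions. Esponda, Pouzo and Yamamoto (2021) describe action frequencies by a differential inclusion, using Benaïm, Hofbauer and Sorin (2005). We borrow their method and apply it to actions of frequency zero, which their inclusion does not see. Berk–Nash equilibrium has also been refined by exogenous vanishing trembles, for example in arXiv:2612.09213. Our experiments are endogenous, and rare enough to compete with complexity.

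**Singular learning theory.** The volume asymptotics behind Theorem 1 are those of Watanabe (2009). Lau et al. (2025) study the local coefficient, and Jin (2026) brings it to economics. The competition between sample size times loss and $\lambda\log t$ is familiar from the study of phase transitions (Watanabe 2009; Elliott et al. 2026). There, loss eventually wins. Here the two terms are fed by different samples, and behavior keeps them in balance forever.

**Cycles and correct specification.** Nyarko (1991) finds cycles under misspecification. Under correct specification, Easley and Kiefer (1988) prove that beliefs converge for almost every true parameter, and Jin finds a cycle in their null set. Kaji, Kandori and Yamamoto (2026) study incomplete learning in Gaussian regression with a continuum of actions. Slivkins, Xu and Zuo (2025) characterize when a greedy least-squares rule succeeds in structured bandits. To our knowledge, the frequency and rate of Bayesian cycles under correct specification have not been determined before.

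**Experimentation.** Logarithmic sampling constraints appear in efficient bandit rules (Lai and Robbins 1985; Graves and Lai 1997) and in the consistency of least squares (Lai and Wei 1982). Kumar and Becker (1982) induce exploration by adding a slowly growing bias to the likelihood. In our setting Bayes' rule supplies such a bias itself. Learning foundations for equilibrium in games typically rely on beliefs becoming correct wherever data accumulate (Fudenberg and Kreps 1995; Fudenberg and Levine 1993). Section 6.2 shows that this can fail robustly under imperfect monitoring.

## 2 Model

### 2.1 Endogenous Learning

There are finitely many players. Player $i$ has a finite action set $A_i$ and a finite outcome set $Y_i$, and $A=\prod_iA_i$. When the profile $b\in A$ is played, outcomes are drawn independently of the past, from a joint distribution with marginals $P_i^b$. Player $i$ observes her own action and outcome and receives $u_i(b_i,y_i)$.

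She believes that her action $b_i$ yields independent outcomes with distribution $Q^{b_i}_{i,\theta}$, for an unknown $\theta\in\Theta_i\subseteq\mathbb R^{d_i}$. She updates a prior $\mu_{i,0}$ to posteriors $\mu_{i,t}$. We omit the index $i$ when one player is under discussion. The following is assumed throughout.

**Assumption 1.** For every player:

1. All the distributions $P^b$ and $Q^{b_i}_\theta$ have full support.
2. $\Theta$ is nonempty, compact and equal to the closure of its interior. It has the form $\{\theta\in W:q_1(\theta)\ge0,\dots,q_l(\theta)\ge0\}$, where $W$ is open and each $q_j$ is real analytic and vanishes identically on no open set. The map $\theta\mapsto Q_\theta$ is real analytic on $W$.
3. The prior has a continuous, strictly positive density on $\Theta$.

We do not require $\Theta$ to be connected, so a player may average over several models. A decision problem is *correctly specified* if some $\theta^*$ has $Q^b_{\theta^*}=P^b$ for all $b$.

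Each player discounts the future at a factor in $[0,1)$. Let $\mathrm{Opt}(\mu)$ be the set of maximizers in her Bellman equation at belief $\mu$. Play is *optimal* if every player always chooses from $\mathrm{Opt}(\mu_t)$, with arbitrary tie-breaking. We use two standard facts (Jin 2026, Lemmas A.2 and A.4).

- **(O1)** $\mathrm{Opt}$ has nonempty values and a closed graph in the weak topology.
- **(O2)** If an action is in $\mathrm{Opt}(\mu)$ and all parameters in the support of $\mu$ predict the same distribution for it, then it is a myopic best reply to $\mu$.

### 2.2 Kullback–Leibler Divergence and Complexity

Let $D(b,\theta)=D_{KL}(P^b\Vert Q_\theta^{b_i})$. Given $\sigma\in\Delta(A)$ with support $S$, let

$$
K^\sigma(\theta)=\sum_b\sigma_bD(b,\theta)-\min_{\theta'\in\Theta}\sum_b\sigma_bD(b,\theta'),
\qquad
\Theta^*(\sigma)=\{\theta\in\Theta:K^\sigma(\theta)=0\}.
$$

We say that $\sigma$ is *weakly identified* for the player if all $\theta\in\Theta^*(\sigma)$ make the same predictions for the actions she uses in $S$. The *local learning coefficient* of $\theta\in\Theta^*(\sigma)$ is

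$$
\lambda(\theta\mid\sigma)=\lim_{r\downarrow0}\lim_{\epsilon\downarrow0}
\frac{\log\mathrm{Leb}\{\theta'\in\Theta\cap B(\theta,r):K^\sigma(\theta')\le\epsilon\}}{\log\epsilon}.
$$

It is well defined and lower semicontinuous, and takes finitely many values (Lemma A.1). A smaller coefficient means that more nearby parameters fit almost as well.

For a distribution $p$ over the player's own action–outcome pairs, let

$$
\ell(p,\theta)=-\sum_{a_i,y}p(a_i,y)\log Q_\theta^{a_i}(y),
\qquad
G(p,\theta)=\ell(p,\theta)-\min_{\Theta}\ell(p,\cdot).
$$

If $p(\sigma)$ is the distribution induced by $\sigma$, then $K^\sigma=G(p(\sigma),\cdot)$.

**Definition 1 (Regularity).** The distribution $\sigma$ is *regular* for a player if at least one of the following holds.

- **(R1)** There are $\theta_0\in\Theta$ and $\epsilon_0>0$ such that $D(b,\theta)-D(b,\theta_0)\ge\epsilon_0\Vert Q_\theta^{b_i}-Q_{\theta_0}^{b_i}\Vert^2$ for all $\theta\in\Theta$ and $b\in S$.
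- **(R2)** For each $\theta\in\Theta^*(\sigma)$ and all small $r$,

$$
\frac{\log\mathrm{Leb}\{\theta'\in\Theta\cap B(\theta,r):G(p',\theta')\le\epsilon\}}{\log\epsilon}\to\lambda(\theta\mid\sigma)
$$

as $\epsilon\to0$ and $p'\to p(\sigma)$ among distributions with the support of $p(\sigma)$.

For a pure action, (R1) is implied by Jin's assumptions of weak identification and renormalizability. By Pinsker's inequality, it holds at every $\sigma$ in a correctly specified decision problem. Condition (R2) says that complexity is stable under small changes in the data. This is needed when frequencies converge slowly, as they may under mixing or in games. Proposition 1 shows that (R2) is generic.

**Example 1 (Three explanations).** An agent chooses between a safe action $a$, which pays $2/5$, and a risky action $b$, which pays her outcome $y\in\{0,1\}$. Let $\Theta=[1/4,4/5]$ and

$$
Q_\theta^a(1)=\tfrac12+(\theta-\tfrac34)^3(\theta-\tfrac13)^2(\theta-\tfrac12),
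\qquad
Q_\theta^b(1)=\theta.
$$

The truth is $\theta^*=1/2$, so $b$ is optimal. The outcomes of $a$ have three perfect explanations: the optimistic $3/4$, the pessimistic $1/3$, and the truth. The divergence vanishes at these points to orders 6, 4 and 2, so their learning coefficients are $1/6$, $1/4$ and $1/2$. The simplest explanation recommends $b$, and $b$ identifies the truth. Hence $b$ is the unique singular equilibrium, and it is strict.

## 3 Selection with Rare Actions

Fix $\sigma$ with support $S$. Profiles in $S$ form the *routine*, and the others are *experiments*. Let $N_b(t)$ count the plays of $b$ up to date $t$, and let $J=\{0\}\cup(A\setminus S)$. Define

$$
x_0(t)=\log\Big(1+\sum_{b\in S}N_b(t)\Big),
\qquad
x_b(t)=N_b(t)\quad(b\notin S).
$$

The *clock* is $s(t)=\sum_{j\in J}x_j(t)$, and the *weights* are $z(t)=x(t)/s(t)\in\Delta(J)$. If frequencies converge to $\sigma$ and $z(t)\to z$ with $z_0>0$, then $N_b(t)/\log t$ converges to the *rate* $c_b=z_b/z_0$.

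**Definition 2 (Concentration set).** For $z\in\Delta(J)$ and $\theta\in\Theta^*(\sigma)$, let

$$
F(z,\theta)=z_0\,\lambda(\theta\mid\sigma)+\sum_{b\notin S}z_b\,D(b,\theta).
$$

If $\sigma$ is regular for the player, her *concentration set* $\Theta^{**}(\sigma,z)$ is the set of minimizers of $F(z,\cdot)$ on $\Theta^*(\sigma)$. Otherwise we put $\Theta^{**}(\sigma,z)=\Theta^*(\sigma)$.

**Theorem 1 (Selection).** *Under any strategies, the following holds almost surely. Suppose that frequencies converge to $\sigma$, and consider a sequence of dates along which $z(t)\to z$.*

1. *Every weak limit point of a player's posteriors along these dates is supported on $\Theta^{**}(\sigma,z)$.*
2. *Suppose that $\sigma$ is regular for her. Let $I=F(z,\cdot)-\min F(z,\cdot)$ on $\Theta^*(\sigma)$ and $I=\infty$ elsewhere. Along these dates, for every closed $C\subseteq\Theta$ and relatively open $O\subseteq\Theta$,*

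$$
\limsup\frac{\log\mu_t(C)}{s(t)}\le-\inf_CI,
\qquad
\liminf\frac{\log\mu_t(O)}{s(t)}\ge-\inf_OI.
$$

*Proof.* See Appendix A.2.

**Intuition.** The routine gives a small ball around a best-fitting $\theta$ evidence of order $t^{-\lambda(\theta\mid\sigma)}$. Each experiment $b$ multiplies this by about $e^{-D(b,\theta)}$. So one unit of $\log t$ acts like one observation from an action whose divergence is $\lambda$. Unlike a divergence, however, $\lambda$ need not be smallest at the truth. Without experiments, the theorem gives Jin's selection result, with exact exponents.

**Corollary 1 (Experimentation threshold).** *In a correctly specified decision problem, suppose that $a$ has frequency one and that $N_b(t)/\log t\to c\,\nu_b$ for $b\ne a$, where $\nu\in\Delta(A\setminus\{a\})$ and $0<c<\infty$. Let $\Theta^\circ$ be the set of parameters that correctly predict $a$ and every action in the support of $\nu$. Let $\lambda^\circ=\min_{\Theta^\circ}\lambda(\cdot\mid a)$ and*

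$$
c^*=\max\left\{\frac{\lambda^\circ-\lambda(\theta\mid a)}{\sum_b\nu_bD(b,\theta)}:\ \theta\in\Theta^*(a),\ \lambda(\theta\mid a)<\lambda^\circ\right\},
$$

*with $\max\emptyset=0$. Then $c^*<\infty$. Almost surely, every limit belief gives $\Theta^\circ$ probability one if $c>c^*$, and probability zero if $c<c^*$.*

*Proof.* Since $\lambda$ is lower semicontinuous with finitely many values, the constraint set is compact. It misses $\Theta^\circ$, so the denominator is positive on it and the maximum is attained. The minimum of $\lambda+c\sum_b\nu_bD(b,\cdot)$ over $\Theta^\circ$ is $\lambda^\circ$. If $c>c^*$, every parameter outside $\Theta^\circ$ has a larger value. If $c<c^*$, some parameter has a smaller value. Apply Theorem 1. ∎

## 4 Occam Equilibrium and Endogenous Convergence

### 4.1 Occam Equilibrium

Let $\mathcal O(\sigma,z)$ be the set of profiles $b$ such that, for each player, $b_i\in\mathrm{Opt}_i(\mu_i)$ for some belief $\mu_i$ supported on $\Theta_i^{**}(\sigma,z)$.

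**Definition 3.** A pair $(\sigma,z)$ is an *Occam equilibrium* if $\mathcal O(\sigma,z)$ contains every profile in the support of $\sigma$ and every experiment $b$ with $z_b>0$.

Write $e_j$ for the vertices of $\Delta(J)$. For a myopic agent, an action $a$ satisfying (R1) is a singular equilibrium exactly when $(a,e_0)$ is an Occam equilibrium.

Suppose that $\sigma$ is weakly identified for every player. By (O2), each routine action in an Occam equilibrium is then a myopic best reply to a belief on $\Theta^*(\sigma)$. All such beliefs agree about a player's routine actions, so these actions have equal predicted payoffs and one belief justifies them all. If $\sigma$ is also a product of mixed actions, it is therefore a Berk–Nash equilibrium.

The refinement is strict. In Jin (2026, Section 4.2), pivoting is a Berk–Nash equilibrium, but the narrative that justifies it is more complex than self-blame and also fits the other action worse. No weights select it.

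When there is only one experiment $b$, we write $z^c=(e_0+c\,e_b)/(1+c)$ for the weights with rate $c$, and $z^\infty=e_b$.

**Example 1 (continued).** At the routine $a$ and rate $c$, the values of $F/z_0$ at the three explanations are

$$
\tfrac16+\tfrac c2\log\tfrac43,
\qquad
\tfrac14+\tfrac c2\log\tfrac98,
\qquad
\tfrac12.
$$

Let $c_1=1/(6\log\frac{32}{27})\approx0.98$ and $c_2=1/(2\log\frac98)\approx4.25$. Optimism is selected below $c_1$, pessimism between $c_1$ and $c_2$, and the truth above $c_2$. The optimal action in these three ranges is $b$, $a$ and $b$. So the Occam equilibria with routine $a$ have rates $c_1$ and $c_2$.

### 4.2 Necessity

Let $E(z)\subseteq J$ contain each experiment in $\mathcal O(\sigma,z)$, and contain $0$ if $\mathcal O(\sigma,z)$ meets $S$. The *law of motion* at $\sigma$ is the differential inclusion

$$
\dot\zeta\in\Delta(E(\zeta))-\zeta. \tag{1}
$$

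Interpolate $x(t)$ linearly, and let $\zeta(\tau)$ be the weights at the moment when the clock reads $e^\tau$. A compact set is *internally chain transitive* if any two of its points can be joined by finitely many arbitrarily long pieces of solutions that stay in the set, with arbitrarily small jumps between pieces.

**Theorem 2 (Law of motion).** *Under optimal play, the following holds almost surely whenever frequencies converge, with $\sigma$ denoting their limit.*

1. *For each $T$, the uniform distance on $[0,T]$ from $\zeta(\tau+\cdot)$ to the set of solutions of (1) tends to zero as $\tau\to\infty$. The limit set of $z(t)$ is internally chain transitive.*
2. *Every profile played infinitely often belongs to $\mathcal O(\sigma,z)$ for some limit point $z$ of $z(t)$.*
3. *If $z(t)\to z$, then $(\sigma,z)$ is an Occam equilibrium.*

*Proof.* See Appendix A.3.

**Intuition.** Consider an auxiliary agent with action set $J$ and parameter set $\Theta^*(\sigma)$, whose divergence is $D(b,\cdot)$ under $b$ and $\lambda(\cdot\mid\sigma)$ under $0$. Then (1) is the inclusion of Esponda, Pouzo and Yamamoto for her action frequencies. Our agent takes the auxiliary action $0$ once each time the length of her routine is multiplied by $e$.

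With one experiment, the rates can be read off directly.

**Corollary 2.** *Under optimal play, suppose that a profile $a$ has frequency one and that only one other profile $b$ is played after some date. Almost surely, the limit points of $N_b(t)/\log t$ form an interval in $[0,\infty]$, and $(a,z^c)$ is an Occam equilibrium for every $c$ in that interval.*

*Proof.* See Appendix A.3.

### 4.3 Sufficiency and Stability

A nonempty compact set $\Lambda\subseteq\Delta(J)$ is *attracting* if it has a neighborhood from which all solutions of (1) converge to $\Lambda$ uniformly.

**Theorem 3 (Stability).** *Let $a$ be a pure profile, and let $\Lambda$ be an attracting set at $a$ on which $z_0>0$. For every $\kappa>0$, the priors can be multiplied by positive analytic functions so that, under any optimal play, the following holds with probability at least $1-\kappa$: the profile $a$ is played in all but $O(\log t)$ of the first $t$ periods, and every limit point of $z(t)$ lies in $\Lambda$.*

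*Proof.* See Appendix A.4.

For an agent with two actions, Theorems 2 and 3 give a static test. The action $a$ can have frequency one only if $a\in\mathcal O(a,z^c)$ for some $c\le\infty$. It does so for suitable priors if $\mathcal O(a,z^c)=\{a\}$ for some $c<\infty$, because $\{z^{c'}:c'\le c\}$ is then attracting. Singular equilibrium tests only $c=0$.

**Example 1 (continued).** The rate rises below $c_1$ and falls between $c_1$ and $c_2$, so $\{z^{c_1}\}$ is attracting. For suitable smooth positive priors, with probability close to one, the agent plays the inferior action $a$ with frequency one and the optimal action about $0.98\log t$ times. Simplicity keeps reviving her optimism. Her experiments are frequent enough to refute it, but too rare to refute her pessimism. Thus her long-run action is not the unique singular equilibrium.

### 4.4 Existence

**Theorem 4 (Existence).** *Every game has an Occam equilibrium $(\sigma,z)$ in which $\sigma$ is a product of mixed actions. Moreover, it can be chosen so that each player has a single belief on $\Theta_i^{**}(\sigma,z)$ at which all her actions in the routine and in the experiments with $z_b>0$ are optimal.*

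*Proof.* See Appendix A.5.

At a distribution that is not regular, Definition 2 imposes no complexity restriction. Some such exception is needed, since complexity does not select between distinct best-fitting distributions (Jin 2026, Section S.7). Under weak identification, the exception generically does not arise.

**Proposition 1 (Generic regularity).** *Fix the players' models.*

1. *For each player and each support, (R2) holds whenever $p(\sigma)$ avoids a Lebesgue-null set of distributions with that support.*
2. *For Lebesgue-almost every choice of true distributions and utilities, every Occam equilibrium whose $\sigma$ is a product and is weakly identified for all players is regular for all players.*

*Proof.* See Appendix A.1.

## 5 Correct Specification

Theorem 2 assumes that frequencies converge. For a correctly specified agent without payoff ties, they always do. Let $v(b)$ be the true expected payoff of action $b$.

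**Theorem 5 (Convergence for every true parameter).** *In a correctly specified decision problem, there is a constant $C$, independent of the prior, with the following property. Under optimal play, almost surely there is a payoff level $v$ such that, for all large $t$, actions with $v(b)\ne v$ are played at most $C\log t$ times up to date $t$.*

*If the payoffs $v(b)$ are distinct, then almost surely a single action has frequency one. In this case there also exists an Occam equilibrium with a pure routine and finite rates.*

*Proof.* See Appendix A.6.

Theorem 5 confines cycles to a logarithmic number of periods. The next result shows that correct specification does not simplify what happens in those periods.

**Theorem 6 (Universality).** *Take any myopic decision problem with action set $B$, however misspecified, and any optimal policy. There is a correctly specified myopic decision problem with action set $B\cup\{a\}$, and an optimal policy for it, such that:*

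1. *the action $a$ is objectively strictly optimal;*
2. *almost surely, actions in $B$ are played infinitely often, but only $O(\log t)$ times up to date $t$;*
3. *the subsequence of actions in $B$ has exactly the law of the action sequence in the original problem.*

*Proof.* See Appendix A.7.

Theorems 2 and 6 thus give a reduction in both directions between a correctly specified agent's experiments and misspecified learning.

## 6 Applications

### 6.1 The Rate of a Cycle

Jin's example of nonexistence has Gaussian outcomes. Our arguments under (R1) cover normal outcomes with identity covariance and analytic means, as explained after equation (A.1).

**Example 2 (Jin 2026, Section 4.4).** A worker with parameter $(q,w)\in[0,1]^2$ can persist ($a$) or pivot ($b$). Her outcome is bivariate normal, with true mean zero under both actions. She believes that the mean is $(q(w-\alpha),\,q(q-w))$ under $a$ and $(\gamma(\alpha-q),\,w-\alpha)$ under $b$, where $\alpha\in(0,1)$ and $\gamma>1$. She receives the sum of the two coordinates, less a cost $\kappa\in(0,(\gamma-1)\alpha)$ if she pivots. The truth is $(\alpha,\alpha)$.

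Pivoting identifies the truth, under which persisting is better. By Theorems 2 and 5, $a$ has frequency one almost surely.

The set $\Theta^*(a)$ consists of the truth, with $\lambda=1$, and the line $q=0$, with $\lambda=1/2$. On the line, pivoting is strictly better, and the smallest value of $D(b,\cdot)$ is $\gamma^2\alpha^2/2$. By (O2), $a$ is not optimal at rates below $1/(\gamma\alpha)^2$, and $b$ is not optimal at rates above it. Corollary 2 gives

$$
\frac{N_b(t)}{\log t}\to\frac1{(\gamma\alpha)^2}\qquad\text{almost surely}.
$$

The limit does not depend on the prior, the discount factor or the cost. The $n$th pivot occurs at date $\exp\{(\gamma\alpha)^2n(1+o(1))\}$.

### 6.2 Games with Imperfect Monitoring

Suppose that a player knows the monitoring technology, and believes that her opponents use fixed, independent mixed actions. Her *canonical model* is

$$
\Theta=\prod_{j\ne i}\Delta(A_j),
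\qquad
Q_\theta^{a_i}=\sum_{b_{-i}}\theta(b_{-i})\,P^{(a_i,b_{-i})}.
$$

Let $d=\dim\Theta$ and $k=|Y_i|-1\ge1$. At a pure profile $a$, the truth is the vertex $a_{-i}$, so (R1) holds.

**Proposition 2.** *For almost every monitoring technology and every pure profile $a$, the local learning coefficient equals $d/2$ at the truth if the truth is an isolated point of $\Theta^*(a)$. It equals $k/2$ at every other point of $\Theta^*(a)$, and at the truth if it is not isolated.*

*Proof.* See Appendix A.8.

So if $d>k$ and the truth is locally but not globally identified, it is the single most complex explanation. The following example shows that this occurs robustly.

**Example 3.** Players 2 and 3 choose from $\{0,1\}$. Action $0$ pays them more than action $1$ whatever the outcomes, so they always play $0$. Player 1 receives her outcome $y\in\{0,1\}$, with these probabilities of success:

| Opponents | $(0,0)$ | $(1,0)$ or $(0,1)$ | $(1,1)$ |
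|---|---|---|---|
| Action $a$ | $1/2$ | $1/4$ | $3/4$ |
| Action $b$ | $1/4$ | $1/2$ | $3/4$ |

If she thinks that her opponents play $1$ with probabilities $\theta_2$ and $\theta_3$, then

$$
Q_\theta^a(1)=\tfrac12-\tfrac14(\theta_2+\theta_3)+\tfrac34\theta_2\theta_3,
\qquad
Q_\theta^b(1)=\tfrac14+\tfrac14(\theta_2+\theta_3).
$$

Action $b$ identifies the truth. Hence the strict Nash equilibrium $(a,0,0)$ is the only self-confirming equilibrium.

The set $\Theta^*(a)$ consists of the origin, with $\lambda=1$, and the arc $1/\theta_2+1/\theta_3=3$, with $\lambda=1/2$. On the arc, $Q^b_\theta(1)\ge7/12$, with equality only at $(2/3,2/3)$. So every false explanation recommends $b$. Player 1 faces a correctly specified decision problem, and the argument of Example 2 gives, almost surely,

$$
\frac{N_b(t)}{\log t}\to c^*=\frac{1}{2\left(\frac14\log\frac37+\frac34\log\frac95\right)}\approx2.18 .
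$$

For every admissible prior and every discount factor, play leaves the unique equilibrium infinitely often.

This conclusion survives all small changes in payoffs and monitoring, with $c^*$ adjusted. Both partial derivatives of $Q^a_\theta(1)$ are strictly negative at the origin, so the origin stays isolated with $\lambda=1$. Both are strictly positive on the arc, so the arc persists with $\lambda=1/2$. The origin remains the unique minimizer of $Q^b_\theta(1)$, and all payoff comparisons are strict.

Now exchange success and failure under $b$. Then $b$ truly pays $3/4$, so $(a,0,0)$ is not a Nash equilibrium, but on the arc $b$ pays at most $5/12$. Suppose that player 1 tries $b$ on a schedule with $N_b(t)\sim c\log t$ and otherwise plays $a$. If $0<c<c^*$, her posterior converges almost surely to the point mass at $(2/3,2/3)$, and $a$ is eventually her unique optimal action. If $c>c^*$, she learns the truth. Infinite experimentation therefore rules out this non-Nash outcome only when it exceeds the threshold.

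## 7 Concluding Remarks

Simplicity selects beliefs with a force of order $\log t$, so the selection can be overturned by behavior that never appears in long-run frequencies. Occam equilibrium accounts for this behavior, and doing so restores existence.

The proof of Theorem 2 uses only that each action is optimal at a belief whose density with respect to the posterior is bounded. It therefore also covers an agent who switches between models at a fixed Bayes-factor threshold, as in Ba (2021), once the models are taken as components of $\Theta$.

Three questions remain. We prove stability only for pure routines. We do not refine Berk–Nash equilibrium at distributions that are not regular. Finally, the auxiliary problem can have rare actions of its own, which suggests further layers of experimentation at rates such as $\log\log t$.

## Appendix A. Proofs

### A.1 Volumes and Regularity

We use resolution of singularities in the following form (Hironaka 1964; Atiyah 1970; Watanabe 2009, Chapter 2). Take finitely many real analytic functions near a point of $\mathbb R^n$, none identically zero there. There are a neighborhood $V$ of the point, an $n$-dimensional analytic manifold $M$, and a proper analytic surjection $g:M\to V$ with two properties. First, $g$ is an isomorphism over the set where none of the functions vanishes. Second, around every point of $M$ there are coordinates in which $\det Dg$, and each function composed with $g$, is a monomial times a *unit*, that is, a nowhere vanishing analytic function.

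We also use standard facts about sets and maps definable in the o-minimal structure $\mathbb R_{\mathrm{an}}$ (van den Dries and Miller 1996). Compact subanalytic sets are definable. A definable set is null exactly when it has less than full dimension, and definable maps do not raise dimension. A definable function on an open set is analytic off a closed definable set of lower dimension.

**Lemma A.1.** *Let $U\subseteq\mathbb R^m$ be open, $m\ge0$. Let $G$ be analytic on $U\times W$ and nonnegative on $U\times\Theta$. There is a countable union $\mathcal D$ of definable null subsets of $U$, empty if $m=0$, such that the following holds for $p\notin\mathcal D$. Each zero $\theta\in\Theta$ of $G(p,\cdot)$ has a number $\lambda(\theta)\in[0,\infty)$ such that, for all small $r$,*

$$
\mathrm{Leb}\{\theta'\in\Theta\cap B(\theta,r):G(p',\theta')\le\epsilon\}=\epsilon^{\lambda(\theta)+o(1)}
\quad\text{as }(p',\epsilon)\to(p,0).
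$$

*The function $\lambda$ is lower semicontinuous and takes finitely many values.*

*Proof.* Near a point where $G$ vanishes identically, the claim holds with $\lambda=0$. Near every other point of $U\times\Theta$, resolve $G,q_1,\dots,q_l$. Countably many resolutions suffice.

For each resolution, let $\pi$ be the $U$-component of $g$, and cover $M$ by the interiors of countably many compact coordinate boxes. Let $\mathcal D$ be the union of the critical values of $\pi$ restricted to the coordinate subspaces of these boxes, including the boxes themselves. Each set of critical values is compact and subanalytic, and is null by Sard's theorem.

Fix $p\notin\mathcal D$, a zero $\theta$, and a point $\xi\in g^{-1}(p,\theta)$. The map consisting of $\pi$ and the coordinates that vanish at $\xi$ is a submersion at $\xi$. Complete it to coordinates $(p',v)$, with $v\in\mathbb R^d$ and $v(\xi)=0$. Then $g(p',v)=(p',g_{p'}(v))$. Up to units,

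$$
G\circ g=v^\alpha\ \ (\alpha\ne0),
\qquad
\det Dg_{p'}=v^h,
$$

and each $q_j\circ g$ is a monomial in $v$.

Take a small box around $\xi$. Each $q_j\circ g$ has a constant sign on each open orthant of $v$. So each orthant is mapped either into $\Theta$ for all $p'$, or into its complement for all $p'$. Call $\xi$ admissible if some orthant is mapped into $\Theta$.

On such an orthant $g_{p'}$ is injective. Uniformly in $p'$, the volume of the image of $\{G\circ g\le\epsilon\}$ lies between constant multiples of

$$
\int_{(0,\rho)^d}\mathbf 1\{v^\alpha\le C^{\mp1}\epsilon\}\,v^h\,dv=\epsilon^{\lambda_\xi+o(1)},
\qquad
\lambda_\xi=\min_{j:\alpha_j>0}\frac{h_j+1}{\alpha_j}.
$$

For the lower bound in this estimate, restrict only a minimizing coordinate. For the upper bound, apply Markov's inequality, since $v^{h-\lambda\alpha}$ is integrable for $\lambda<\lambda_\xi$.

By properness, finitely many of these boxes cover the preimage of a neighborhood of $(p,\theta)$. Coordinate hyperplanes have null images under $g_{p'}$, and $\theta$ is in the closure of the interior of $\Theta$, so one of the boxes is admissible. Let $\lambda(\theta)$ be the least $\lambda_\xi$ over admissible points of the fiber. The finite cover gives the upper bound on the volume. Shrinking the box of a minimizer until $g_{p'}$ maps it into $B(\theta,r)$ gives the lower bound.

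Finitely many of the original charts suffice over the compact set $\{p\}\times\Theta$, so $\lambda$ takes finitely many values. A small ball around a nearby zero is contained in $B(\theta,r)$, which gives lower semicontinuity. ∎

The case $m=0$ gives the properties of $\lambda(\cdot\mid\sigma)$ stated in Section 2.2.

*Proof of Proposition 1.* Fix a player and a set $S_i$ of her actions. On the relative interior of $\Delta(S_i\times Y_i)$, the function $p\mapsto\min_\Theta\ell(p,\cdot)$ is definable, hence analytic off a closed definable null set. Apply Lemma A.1 to $G$ on the complement. Then (R2) holds off a countable union $\mathcal E_i$ of definable null sets. This proves part 1.

For part 2, fix a product support $S=\prod_iS_i$. The product distributions with this support form a manifold of dimension $n=\sum_i(|S_i|-1)$. The map $(\sigma,P)\mapsto p_i(\sigma)$ is a submersion: varying $\sigma_i$ moves the marginal on actions, and varying $P$ moves the conditional distributions. By Fubini's theorem, for almost every $P$, the set of $\sigma$ with $p_i(\sigma)\in\mathcal E_i$ for some $i$ is a countable union of definable sets of dimension less than $n$. If $n=0$, this set is empty and we are done.

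Otherwise, fix such a $P$, and replace $u_i(a_i,y)$ by $u_i(a_i,y)+w_i(a_i)$. On the definable set of weakly identified $\sigma$, the predictions for routine actions are definable functions of $\sigma$. In an Occam equilibrium, each player's routine actions have equal predicted payoffs (Section 4.1). This expresses the $n$ independent differences $w_i(a_i)-w_i(a_i')$, $a_i,a_i'\in S_i$, as a definable function of $\sigma$. The image of a set of dimension less than $n$ is null, so only a null set of $w$ admits an irregular equilibrium of this kind. Conclude by Fubini's theorem and a union over supports. ∎

### A.2 Proof of Theorem 1

For each profile $b$, draw in advance an i.i.d. sequence of outcome profiles, and use its $n$th term at the $n$th play of $b$. This gives the correct law under any strategies.

A *sample* consists of real counts $N_b\ge0$ and outcome distributions $\hat P_i^b$. Its size is $\sum_bN_b$, and its frequencies, clock and weights are defined as before. It gives a player the posterior proportional to $e^{-L}\mu_0$, where

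$$
L(\theta)=\sum_bN_b\Big[D(b,\theta)-\big\langle\hat P^b-P^b,\log Q_\theta^{b_i}\big\rangle\Big]. \tag{A.1}
$$

For normal outcomes with identity covariance, (A.1) holds with the sample, true and subjective means in place of $\hat P^b$, $P^b$ and $\log Q_\theta^{b_i}$. With (R1) stated for means, the proofs under (R1) are then unchanged. Properties (O1) and (O2) hold by Jin (2026, Sections S.1 and S.6).

Call a sample *$R$-typical* if, for all players and profiles,

$$
N_b\Vert\hat P^b-P^b\Vert^2\le R\log\log(N_b+e^e).
$$

By the law of the iterated logarithm, there is an almost surely finite $R$, depending only on the draws, such that all samples arising in play are $R$-typical. Theorem 1 therefore follows from a deterministic statement.

**Lemma A.2.** *The conclusions of Theorem 1 hold along every sequence of $R$-typical samples whose sizes tend to infinity, whose frequencies tend to $\sigma$, and whose weights tend to $z$.*

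*Proof.* Divided by the sample size, $L$ converges uniformly to $\sum_b\sigma_bD(b,\cdot)$. The prior has full support, so limit beliefs are supported on $\Theta^*(\sigma)$. This is all that is claimed when $\sigma$ is not regular.

Suppose that it is regular. Split $L=L_{\mathrm{on}}+L_{\mathrm{off}}$ according to whether $b\in S$. Let $N=\sum_{b\in S}N_b$ and $H=L_{\mathrm{on}}-\min_\Theta L_{\mathrm{on}}$. Then $H=N\,G(\hat p,\cdot)$, where $\hat p\to p(\sigma)$ is the player's empirical distribution over the routine. Eventually $\hat p$ has the support of $p(\sigma)$.

*Step 1: the routine.* We claim that, for $\theta\in\Theta^*(\sigma)$ and all small $r$,

$$
\int_{\Theta\cap B(\theta,r)}e^{-H}\,d\mu_0=N^{-\lambda(\theta\mid\sigma)+o(1)}. \tag{A.2}
$$

Under (R2), integrating over $\{H\le1\}$ gives the lower bound. Splitting at $H=N^\eta$ gives the upper bound $N^{-(1-\eta)\lambda+o(1)}+e^{-N^\eta}$ for each $\eta\in(0,1)$.

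Under (R1), let $K^b=D(b,\cdot)-D(b,\theta_0)$ for $b\in S$. The logarithm is Lipschitz on the range of $Q$. So (R1), typicality and the inequality of arithmetic and geometric means give

$$
N_b\big|\big\langle\hat P^b-P^b,\log Q_\theta^{b_i}-\log Q_{\theta_0}^{b_i}\big\rangle\big|
\le\tfrac12N_bK^b(\theta)+CR\log\log(N_b+e^e). \tag{A.3}
$$

Summing over $S$ shows that $\min L_{\mathrm{on}}=L_{\mathrm{on}}(\theta_0)-O(\log\log N)$. Since $K^\sigma=\sum_{b\in S}\sigma_bK^b$ and each $K^b$ is nonnegative,

$$
C^{-1}NK^\sigma-O(\log\log N)\le H\le CNK^\sigma+O(\log\log N)
$$

uniformly on $\Theta$. The argument for (R2), now using Lemma A.1 with $m=0$, gives (A.2).

*Step 2: the experiments.* Each $N_b$ with $b\notin S$ is at most $s$, and $s\to\infty$. By typicality,

$$
L_{\mathrm{off}}/s\to\sum_{b\notin S}z_bD(b,\cdot)\quad\text{uniformly on }\Theta.
$$

Also $(\log N)/s\to z_0$. Finally, $N/s\to\infty$, because experiments have vanishing frequency.

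*Step 3: covering.* Let $Z(X)=\int_{X\cap\Theta}e^{-H-L_{\mathrm{off}}}d\mu_0$, so that the posterior is $Z(\cdot)/Z(\Theta)$. For $\theta\in\Theta^*(\sigma)$, Steps 1 and 2 show that the upper and lower limits of $s^{-1}\log Z(B(\theta,r))$ both tend to $-F(z,\theta)$ as $r\downarrow0$. For $\theta\notin\Theta^*(\sigma)$ and small $r$, eventually $H\ge\delta N$ on the ball for some $\delta>0$, so the limit is $-\infty$.

Set $F=\infty$ off $\Theta^*(\sigma)$. Covering a closed set by finitely many balls, and placing a ball inside an open set, gives

$$
\limsup s^{-1}\log Z(C)\le-\inf_CF,
\qquad
\liminf s^{-1}\log Z(O)\ge-\inf_OF.
$$

Taking $C=O=\Theta$ gives $s^{-1}\log Z(\Theta)\to-\min F$, which proves part 2. Since $I$ is lower semicontinuous, it has a positive infimum on every closed set that misses $\Theta^{**}(\sigma,z)$. Part 1 follows. ∎

### A.3 Proof of Theorem 2 and Corollary 2

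Fix $\sigma$. The function $F$ is jointly lower semicontinuous. Its minimum over $\theta$ is continuous in $z$, because $\lambda$ and $D$ are bounded. So $\Theta^{**}(\sigma,\cdot)$ has nonempty values and a closed graph. By (O1), so do $\mathcal O(\sigma,\cdot)$ and $E$. Since $J$ is finite, $E(z')\subseteq E(z)$ for all $z'$ near $z$.

**Lemma A.3.** *Given $R$ and $\delta>0$, there are $t_0$ and $\eta>0$ with the following property. If an $R$-typical sample has size at least $t_0$, frequencies within $\eta$ of $\sigma$, and weights $z$, then every profile that is optimal at its posteriors lies in $\mathcal O(\sigma,z')$ for some $z'$ within $\delta$ of $z$.*

*Proof.* Otherwise, take counterexamples with sizes tending to infinity and frequencies tending to $\sigma$. Along a subsequence, the weights converge to some $z'$, the posteriors converge, and the offending profile is constant. Lemma A.2 and (O1) place it in $\mathcal O(\sigma,z')$, a contradiction. ∎

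Call an absolutely continuous path in $\Delta(J)$ a *$\delta$-solution* if, for almost every $\tau$, we have $\dot\zeta(\tau)\in\Delta(E(z'))-\zeta(\tau)$ for some $z'$ within $\delta$ of $\zeta(\tau)$.

**Lemma A.4.** *If $\delta_n\to0$, every sequence of $\delta_n$-solutions on $[0,T]$ has a subsequence that converges uniformly to a solution of (1).*

*Proof.* The paths $\zeta_n$ are uniformly Lipschitz, so a subsequence converges uniformly to some $\zeta$. Fix $\tau$. On a small interval around $\tau$, for all large $n$, we have $\dot\zeta_n+\zeta_n\in\Delta(E(\zeta(\tau)))$ almost everywhere. This set is closed and convex. Average over subintervals, let $n\to\infty$, and shrink the subinterval to $\tau$. Then (1) holds wherever $\zeta$ is differentiable. ∎

*Proof of Theorem 2.* Fix a path with finite $R$ on which frequencies converge to $\sigma$. In each period exactly one coordinate $j$ of $x$ increases, by at most one. It is $j=b$ if an experiment $b$ is played, and $j=0$ otherwise. Let $X(s)$ be the linear interpolation, parametrized by the clock. Then $X'=e_j$ on the corresponding segment, so $\zeta(\tau)=e^{-\tau}X(e^\tau)$ satisfies

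$$
\dot\zeta=e_j-\zeta. \tag{A.4}
$$

On the segment that starts at date $t$, the path is within $O(1/s(t))$ of $z(t)$. By Lemma A.3, for each $\delta>0$, the path is a $\delta$-solution from some time on. Lemma A.4 gives the first claim of part 1.

Benaïm, Hofbauer and Sorin (2005, Theorem 3.6) show that the limit set of a bounded perturbed solution is internally chain transitive. Their result applies to inclusions with a closed graph, nonempty compact convex values and linear growth. Inclusion (1) has these properties once $E$ is extended off the simplex by nearest-point projection. Their perturbed solutions include every path that is eventually a $\delta$-solution for each $\delta>0$. This gives the second claim.

If $b$ is played infinitely often, pass to a subsequence of the preceding dates along which the weights and posteriors converge. Theorem 1 and (O1) give part 2. Profiles in $S$ are played infinitely often. So are experiments with $z_b>0$ when $z(t)\to z$, because $s(t)\to\infty$. This gives part 3. ∎

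*Proof of Corollary 2.* All weights other than $z_0(t)$ and $z_b(t)$ tend to zero. The increments of $z_b(t)$ tend to zero, so its limit set is an interval. If the interval is a point, apply Theorem 2. Otherwise, each interior point is crossed infinitely often in both directions. Late upward crossings occur when $b$ is played, and late downward crossings when $a$ is played. By Theorem 1 and (O1), both profiles belong to $\mathcal O$ at that point. The endpoints follow from the closed graph. ∎

### A.4 Proof of Theorem 3

Choose a compact neighborhood $V\subseteq\{z_0>0\}$ of $\Lambda$ from which solutions converge uniformly to $\Lambda$. Choose $\epsilon>0$ such that $V$ contains the $2\epsilon$-neighborhood of $\Lambda$. Choose $T>0$ such that every solution from $V$ is within $\epsilon$ of $\Lambda$ at time $T$. By Lemma A.4, there is $\delta>0$ such that every $\delta$-solution from $V$ is in $V$ at time $T$. Let $\underline z=e^{-T}\min_Vz_0$.

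Choose $R$ such that, with probability at least $1-\kappa$, all samples formed from initial segments of the draws are $R$-typical. We work on this event.

Fix $z^\circ\in\Lambda$ and a large number $s^\circ$. Form a fictitious sample with clock $s^\circ$, weights $z^\circ$, and $\hat P^b=P^b$ for all $b$. Take its posteriors as the new priors. By (A.1), this multiplies the old priors by positive analytic functions. Later posteriors are those of the sample that pools the fictitious and real data. Pooling multiplies $N_b\Vert\hat P^b-P^b\Vert^2$ by a factor of at most one, so pooled samples are $R$-typical.

A sample with $z_0\ge\underline z$ and clock $s\ge s^\circ$ has $N_a\ge e^{\underline zs}-1$ and at most $s$ other observations. If $s^\circ$ is large enough, every such sample meets the hypotheses of Lemma A.3 for $\delta/2$, and the interpolation error is below $\delta/2$.

Let $\zeta$ be the interpolated path of the pooled weights, with time starting at zero. By (A.4), $\dot\zeta_0\ge-\zeta_0$ whatever is played. Suppose that $\zeta$ is in $V$ at times $0,T,\dots,nT$. Then $\zeta_0\ge\underline z$ on $[0,(n+1)T]$, so $\zeta$ is a $\delta$-solution on that interval. Hence it is in $V$ at time $(n+1)T$. By induction, $\zeta_0\ge\underline z$ forever, and there are $O(\log t)$ experiments.

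Frequencies now converge to $a$, so $\zeta$ is eventually a $\delta'$-solution for every $\delta'>0$. Given $\epsilon'>0$, choose $T'$ such that solutions from $V$ stay within $\epsilon'$ of $\Lambda$ after time $T'$. Every large time exceeds some multiple of $T$ by an amount in $[T',T'+T]$. Lemma A.4 shows that $\zeta$ is eventually within $2\epsilon'$ of $\Lambda$. The real and pooled weights differ by $o(1)$, which completes the proof. ∎

### A.5 Proof of Theorem 4

For $n\in\mathbb N$ and a product distribution $\sigma$, consider the sample with $N_b=n\sigma_b$ and $\hat P^b=P^b$. It is $0$-typical, and its posteriors $\mu_i^n(\sigma)$ are weakly continuous in $\sigma$. By (O1) and Kakutani's theorem, the correspondence

$$
\sigma\mapsto\prod_i\Delta\big(\mathrm{Opt}_i(\mu_i^n(\sigma))\big)
$$

has a fixed point $\sigma^n$.

Pass to a subsequence along which $\sigma^n\to\sigma$. Define weights relative to the support of this limit. Pass to a further subsequence along which the weights converge to $z$ and the posteriors converge to $\mu_i$. By Lemma A.2, $\mu_i$ is supported on $\Theta_i^{**}(\sigma,z)$.

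If $\sigma_b>0$, or if $b$ is an experiment with $z_b>0$, then $\sigma^n_b>0$ for all large $n$ in the subsequence. So $b_i$ is optimal at $\mu_i^n(\sigma^n)$, and hence at $\mu_i$ by (O1). ∎

### A.6 Proof of Theorem 5

Fix a path with finite $R$, and write $K^b=D(b,\cdot)$.

*Step 1: logarithmically many plays suffice.* We claim that for each $\eta>0$ there is $C_0$, independent of the prior and the path, such that for all large $t$ and every $b$,

$$
N_b(t)\ge C_0\log t\quad\Longrightarrow\quad\mu_t(K^b>\eta)\le1/t. \tag{A.5}
$$

Inequality (A.3) holds for all actions with $\theta_0=\theta^*$. Therefore

$$
\tfrac12\sum_bN_bK^b-O(\log\log t)\le L-L(\theta^*)\le\tfrac32\,t\sum_bK^b+O(\log\log t).
$$

Let $\bar\lambda$ be the coefficient that Lemma A.1 assigns to $\sum_bK^b$ at $\theta^*$. The upper bound gives $\int e^{-(L-L(\theta^*))}d\mu_0\ge t^{-\bar\lambda-1}$ for large $t$. The lower bound then gives

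$$
\mu_t(K^b>\eta)\le t^{\bar\lambda+2}e^{-\eta N_b/2}.
$$

So $C_0=2(\bar\lambda+3)/\eta$ suffices.

*Step 2: known inferior actions are not played.* There is $\eta>0$ such that $b\notin\mathrm{Opt}(\mu)$ whenever $v(b)<v(b')$, $\mu(K^b>\eta)\le\eta$ and $\mu(K^{b'}>\eta)\le\eta$. Otherwise, compactness and (O1) give a belief at which $b$ is optimal and whose support predicts both actions correctly. This contradicts (O2).

Fix this $\eta$ and its $C_0$. Call $b$ *known* at $t$ if $N_b(t)\ge C_0\log t$. At large dates, a known action is not played if a strictly better action is known.

*Step 3: one payoff level prevails.* Let $M_v(t)$ count the plays of actions with payoff $v$, and put $C_1=2|A|C_0$. Let $v$ be the highest level with $M_v(t)\ge C_1\log t$ infinitely often. Each higher level has fewer than $C_1\log t$ plays at all large dates.

Take a large $t_0$ with $M_v(t_0)\ge C_1\log t_0$. Some action of level $v$ has at least $2C_0\log t_0$ plays, so it is known throughout $[t_0,t_0^2]$. By Step 2, on this interval every lower action satisfies

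$$
N_b(t)\le\max\{N_b(t_0),\ C_0\log t+1\}. \tag{A.6}
$$

Hence $M_v(t_0^2)\ge t_0^2-t_0-O(\log t_0)\ge C_1\log t_0^2$. Repeating the argument from $t_0^2,t_0^4,\dots$ shows that (A.6) holds for all $t\ge t_0$. This proves the first claim, with $C=|A|C_1$.

*Step 4: existence.* Suppose that payoffs are distinct, and take the equilibrium $(\sigma,z)$ and the belief given by Theorem 4. The belief predicts every routine action correctly, and all of them are optimal. By (O2) they have equal true payoffs, so $\sigma$ is a single action $a$.

If $z_0=0$, then $F(z,\theta^*)=0$, so the belief also correctly predicts each experiment with $z_b>0$. Such an experiment exists and is optimal, so (O2) gives $v(b)=v(a)$. This is a contradiction. Hence $z_0>0$. ∎

### A.7 Proof of Theorem 6

Let the original problem have parameter set $\Xi$, prior $\nu_0$, subjective distributions $Q_\xi^b$, true distributions $P^b$ and utility $u$. Adding a constant, assume that $u\ge1$.

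The new problem has outcomes $(y,y')\in Y\times\{0,1\}$ and parameters

$$
(\xi,w)\in\Xi\times([0,1]\cup[2,3]).
$$

The prior is the product of $\nu_0$ and the uniform distribution. With $\mathsf U$ uniform on $Y$, the subjective distributions are:

| | Action $b\in B$ | Action $a$ |
|---|---|---|
| $w\in[0,1]$ | $Q_\xi^b\otimes\mathrm{Ber}(\frac34)$ | $\mathsf U\otimes\mathrm{Ber}(\frac12+\frac{w^2}4)$ |
| $w\in[2,3]$ | $P^b\otimes\mathrm{Ber}(\frac14)$ | $\mathsf U\otimes\mathrm{Ber}(\frac12+\frac{w-2}4)$ |

The truth is $w=2$, and Assumption 1 holds.

Action $a$ pays zero. Action $b$ pays $u(b,y)+g_b(y')$, where $g_b$ has mean zero under $\mathrm{Ber}(3/4)$ and mean $-1-\sum_yP^b(y)u(b,y)$ under $\mathrm{Ber}(1/4)$. So every $b\in B$ has true payoff $-1$, which proves part 1.

Let $\rho_t>0$ be the posterior probability of $\{w\le1\}$. On this set the prior and the likelihood both factor. Hence the conditional law $\nu_t$ of $\xi$ is exactly the original agent's posterior after the pairs $(b,y)$ from the experiments so far. The expected payoff of $b$ is

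$$
\rho_t\int\sum_yQ_\xi^b(y)u(b,y)\,d\nu_t(\xi)-(1-\rho_t).
$$

So the two agents rank the actions in $B$ identically. Let the new agent play $a$ whenever it is optimal, and otherwise apply the original policy to her history of pairs $(b,y)$. This policy is optimal.

On $\{w\le1\}$, each $D(b,\cdot)$ with $b\in B$ is bounded away from zero. By (A.5), at large dates, $N_b(t)\ge C_0\log t$ for some $b\in B$ implies $\rho_t\le1/t$, and then $a$ is played. Hence there are $O(\log t)$ experiments.

Suppose that there were only finitely many. The set $\Theta^*(a)$ is $\Xi\times\{0,2\}$, with $\lambda=1/4$ at $w=0$ and $\lambda=1/2$ at $w=2$. Theorem 1 with $z=e_0$ gives $\rho_t\to1$. Every $b\in B$ is then eventually better than $a$, a contradiction. This proves part 2.

Finally, use the same pre-drawn outcomes $y$ in both problems. By induction, the $n$th experiment is the original agent's $n$th action. This proves part 3. ∎

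### A.8 Proof of Proposition 2

Fix $a$ and let $H(\theta)=Q_\theta^{a_i}-P^a$, viewed as a map into $\mathbb R^k$. Then $K^a$ is bounded above and below by positive multiples of $\Vert H\Vert^2$.

We use the following observation. Suppose that $H$ is a submersion at a zero $\theta$, and that zeros in the interior of $\Theta$ come arbitrarily close to $\theta$. Then $\lambda(\theta\mid a)=k/2$. Indeed, the submersion bounds the volume of $\{\Vert H\Vert^2\le\epsilon\}$ near $\theta$ above by a multiple of $\epsilon^{k/2}$, and an interior zero gives the matching lower bound.

If $\theta\ne a_{-i}$, then $\theta(b_{-i})>0$ for some $b_{-i}\ne a_{-i}$. So $H(\theta)$ is a submersion as a function of $P^{(a_i,b_{-i})}$. By the parametric transversality theorem, for almost every $P$, zero is a regular value of $H$ on the relative interior of every face of $\Theta$ other than the vertex $a_{-i}$. At a zero in such a face, the implicit function theorem gives interior zeros nearby. The observation gives $\lambda=k/2$.

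At the truth, use the probabilities $\xi\in\mathbb R_+^d$ of the opponents' deviations as coordinates. Then

$$
H=\sum_{j=1}^d\xi_jv_j+O(\Vert\xi\Vert^2),
$$

where $v_j$ is the change in the outcome distribution caused by the $j$th unilateral deviation. For almost every $P$, any $k$ or fewer of the $v_j$ are linearly independent.

If $0\notin\mathrm{conv}\{v_j\}$, then $\Vert H\Vert$ is of the order of $\Vert\xi\Vert$ near zero on the orthant. The truth is isolated and $\lambda=d/2$.

Otherwise, zero is a positive combination of at least $k+1$ of the $v_j$, and these span $\mathbb R^k$. So $H$ is a submersion at the truth. Adding small positive amounts of the other vectors, and correcting with the spanning ones, gives a strictly positive vector in the kernel of its derivative. The implicit function theorem gives a curve of zeros tangent to this vector, and the curve enters the interior of $\Theta$. The truth is not isolated, and $\lambda=k/2$. ∎
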